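\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CSP}{\mathrm{CSP}}

\begin{document}

\title[Horn versus full first-order in three formulas]{Horn versus full first-order in three formulas: a short proof of the linear and affine dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be $(\Q;+)$ or its affine reduct $(\Q;x-y+z)$, and let $\Gamma$ be a first-order expansion of $\Delta$. Bodirsky, Jonsson and von Oertzen proved that either all relations of $\Gamma$ are quantifier-free Horn, or all non-empty ones contain the zero tuple, or $\Gamma$ defines primitively positively everything that is first-order definable in $\Delta$.

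We give a short, self-contained proof. The linear case consists of three explicit primitive positive formulas, and the affine case follows from it by one substitution. We need neither the classification of equality constraint languages, on which the original proof rests, nor any facts about polymorphisms or $2$-transitive structures. The corresponding complexity dichotomies follow.
\end{abstract}

\maketitle

\section{Introduction}

A constraint satisfaction problem (CSP) asks whether variables can be given values that meet a list of constraints, each taken from a fixed set of relations. Over a finite domain every such problem is in P or NP-complete, as conjectured by Feder and Vardi~\cite{FV} and proved by Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk}. Over infinite domains one studies particular families of problems. Early examples are the constraint languages definable from equality~\cite{BKeq} and from the order of the rationals~\cite{BKtemp}. Both families are $\omega$-categorical, so polymorphisms can be used to classify them.

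Bodirsky, Jonsson and von Oertzen~\cite{BJO} went beyond $\omega$-categoricity by classifying the first-order expansions of $(\Q;+)$ and of $(\Q;f)$, where $f(a,b,c)=a-b+c$. Their main results are two definability theorems, stated below as Theorems~\ref{thm:linear} and~\ref{thm:affine}. These say that an expansion which is not tractable for one of two simple reasons has the greatest possible expressive power. Bodirsky, Hils and Martin~\cite{BHM} build on this work to describe a tractability border by a polymorphism. Complexity dichotomies have since been proved for semilinear expansions of addition~\cite{JT} and for expansions of $(\Z;+)$ definable in $(\Z;+,1)$~\cite{BMMM}. Those classes are larger, and the proofs are considerably longer.

The proof in~\cite{BJO} is organised around the relation $y\neq z\wedge(x=y\vee x=z)$. In the linear case, disequality is obtained from a counterexample of minimal arity, and the ternary relation from a non-Horn clause. The affine case has a separate proof, which uses a theorem from~\cite{BKtemp} on $2$-transitive structures and two further lemmas on independence of disequalities. Both cases then invoke the classification of equality languages~\cite{BKeq} to pass from the ternary relation to arbitrary Boolean combinations.

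In this article we prove both theorems directly. If we read ``$x\neq0$'' as a truth value, then the relation
\[
X=\{(x,y)\in\Q^2\mid \text{exactly one of $x,y$ is $0$}\}
\]
is a negation gate, and addition can serve as a disjunction gate. So $X$ and $+$ express every clause, and the equality classification is not needed. Disequality is defined by evaluating a relation on the multiples of one of its tuples. Finally, the affine theorem is deduced from the linear one by letting a free variable play the role of the origin.

One step is taken from~\cite{BJO}: our definition of $X$ from a non-Horn relation (Lemma~\ref{lem:X}) is the first half of their Lemma~4.4, in coordinates that shorten the verification. The use of formulas without redundant literals goes back to~\cite{BCP}. The other steps adapt familiar devices. Relations are evaluated on multiples of their tuples in~\cite{BMMM} to define the set of endomorphisms, sums of indicator variables express disjunctions in integer programming, and it is classical that choosing an origin turns an affine space into a vector space. Our contribution is to show that these devices can replace the remainder of the original proof.

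Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:tract} recalls the algorithm for Horn constraints, which is used only in the complexity corollaries. The linear theorem is proved in Section~\ref{sec:linear} and the affine theorem in Section~\ref{sec:affine}. Section~\ref{sec:conc} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

Let $\Delta$ be $(\Q;+)$ or $(\Q;f)$. A \emph{first-order expansion} of $\Delta$ is a relational structure $\Gamma$ on $\Q$ whose relations include the graph of the operation of $\Delta$ and are all first-order definable in $\Delta$ without parameters. Relations have arity at least one, and there may be infinitely many of them. We call $\Gamma$ \emph{$0$-valid} if each of its non-empty relations contains $(0,\dots,0)$.

A \emph{primitive positive (pp) formula} is built from atomic formulas, including equalities, by conjunction and existential quantification. A relation that is pp-definable in $\Gamma$ may be used in further pp-definitions, since it can be replaced by its definition. If $\Gamma$ has finitely many relations, $\CSP(\Gamma)$ is the problem of deciding whether a given pp-sentence holds in $\Gamma$.

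A formula in conjunctive normal form (CNF) is \emph{Horn} if no clause has two positive literals. A relation is \emph{Horn over $\Delta$} if a quantifier-free Horn formula defines it in $\Delta$. Here, as in the use of quantifier elimination in~\cite{BJO}, the atomic formulas of $\Delta$ are equations between arbitrary terms.

A \emph{linear form} is an expression $s(\bar x)=c_1x_1+\dots+c_nx_n$ with $c_i\in\Q$, possibly all zero. Every atomic formula of $\Delta$ is equivalent to an equation $s=0$. Conversely, $s=0$ is equivalent to an atomic formula of $(\Q;+)$: clear denominators, move the negative terms to the other side, and add $x_1$ to both sides so that neither is empty. We therefore write literals over $(\Q;+)$ as $s=0$ or $s\neq0$. The following facts are standard; for the first, compare~\cite[Theorem~3.1.9]{Marker}.

\begin{lemma}\label{lem:basic}
Let $\Gamma$ be a first-order expansion of $(\Q;+)$.
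\begin{enumerate}
\item Every relation that is first-order definable in $(\Q;+)$ has a quantifier-free definition in CNF, and is invariant under multiplication by non-zero scalars.
\item Linear equations may be used in pp-definitions over $\Gamma$, and linear forms may be substituted for variables.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to eliminate $\exists y$ from a conjunction of literals. If $y$ has a non-zero coefficient in some equation, solve for $y$ and substitute. Otherwise delete the disequations in which $y$ has a non-zero coefficient; each excludes only one of infinitely many values of $y$. Non-zero scalars do not change the truth value of any literal.

(2) Write an equation as an equality between two sums of variables, and name the partial sums by existentially quantified variables. To substitute a form $s$ for $y$, add the equation $s-y=0$ and quantify $y$.
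\end{proof}

\section{Tractability of Horn Constraints}\label{sec:tract}

The following is known~\cite{JB,BJO}. We include the usual propagation argument for completeness.

\begin{proposition}\label{prop:horn}
If $\Gamma$ has finitely many relations, all Horn over $(\Q;+)$, then $\CSP(\Gamma)$ is in {\rm P}.
\end{proposition}

\begin{proof}
An instance with $n$ variables translates into a set of clauses $(s_1=0\wedge\dots\wedge s_k=0)\to\gamma$, where $k\geq0$ and $\gamma$ is an equation $t=0$ or \emph{false}. We maintain a subspace $V$ that contains all solutions, starting with $V=\Q^n$. Call a clause \emph{active} if all its $s_i$ vanish on $V$. As long as some active clause has a conclusion $t=0$ that does not hold throughout $V$, intersect $V$ with $\{t=0\}$. This happens at most $n$ times. Since $V$ is described by equations from the input, each test is a rank computation and takes polynomial time~\cite{Edm}.

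If at the end some active clause has the conclusion \emph{false}, there is no solution. Otherwise, use that $V$ is not a finite union of proper subspaces to choose $a\in V$ at which every premise form that does not vanish on $V$ is non-zero. Then $a$ satisfies the conclusion of each active clause and violates a premise of each other clause, so it is a solution.
\end{proof}

\section{The Rationals with Addition}\label{sec:linear}

Throughout this section, $\Gamma$ is a first-order expansion of $(\Q;+)$, and Lemma~\ref{lem:basic} is used without further mention. We define in turn disequality, the relation $X$, and an arbitrary clause. These are formulas~\eqref{eq:neq}, \eqref{eq:X} and~\eqref{eq:clause}.

\subsection{Definability of Disequality}

\begin{lemma}\label{lem:neq}
If $\Gamma$ is not $0$-valid, then $x\neq0$ is pp-definable in $\Gamma$.
\end{lemma}

\begin{proof}
Take a relation $N$ of $\Gamma$ that does not contain the zero tuple but contains some tuple $r$. All non-zero multiples of $r$ lie in $N$, so
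\begin{equation}\label{eq:neq}
x\neq0\quad\Longleftrightarrow\quad N(r_1x,\dots,r_nx).\qedhere
\end{equation}
\end{proof}

\subsection{Definability of $X$}

\begin{lemma}\label{lem:X}
If $x\neq0$ is pp-definable in $\Gamma$ and some relation $R$ of $\Gamma$ is not Horn over $(\Q;+)$, then $X$ is pp-definable in $\Gamma$.
\end{lemma}

\begin{proof}
Choose a quantifier-free CNF definition of $R$ with the fewest occurrences of literals. It has a clause $C$ with two positive literals $s=0$ and $t=0$. Deleting $s=0$ from $C$ defines a subset of $R$, which is proper by minimality. Hence some $p\in R$ satisfies $s=0$ and no other literal of $C$. Likewise, some $q\in R$ satisfies $t=0$ and no other literal of $C$.

Let $\psi(\bar z)$ be the conjunction of $R(\bar z)$ with the negations of the remaining literals of $C$. These negations are linear equations and disequations, so $\psi$ is pp-definable in $\Gamma$. Moreover, $\psi$ holds at $p$ and $q$, and it implies $s=0\vee t=0$. We claim that
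\begin{equation}\label{eq:X}
X(x,y)\quad\Longleftrightarrow\quad x+y\neq0\ \wedge\ \psi(xp+yq).
\end{equation}
If exactly one of $x,y$ is zero, then $x+y\neq0$, and $xp+yq$ is a non-zero multiple of $p$ or of $q$ and so satisfies $\psi$. Conversely, $\psi(xp+yq)$ forces one of
\[
s(xp+yq)=y\,s(q),\qquad t(xp+yq)=x\,t(p)
\]
to vanish. As $s(q)\neq0$ and $t(p)\neq0$, one of $x,y$ is zero, and $x+y\neq0$ shows that the other is not.
\end{proof}

\subsection{Definability of Clauses}

The next lemma takes the place of the classification of equality languages.

\begin{lemma}\label{lem:clause}
If $x\neq 0$ and $X$ are pp-definable in $\Gamma$, then so is every relation that is first-order definable in $(\Q;+)$.
\end{lemma}

\begin{proof}
It suffices to define a single clause $\ell_1(\bar x)\vee\dots\vee\ell_m(\bar x)$. Put
\[
I_i(\bar x,y)\;:=\;
\begin{cases}
X(s(\bar x),y) & \text{if $\ell_i$ is $s=0$,}\\
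\exists w.\;X(s(\bar x),w)\wedge X(w,y) & \text{if $\ell_i$ is $s\neq0$.}
\end{cases}
\]
In both cases $I_i(\bar x,y)$ says that $y\neq0$ if and only if $\ell_i(\bar x)$ holds. Then
\begin{equation}\label{eq:clause}
\bigvee_{i=1}^m\ell_i(\bar x)\quad\Longleftrightarrow\quad
\exists y_1,\dots,y_m.\;\; y_1+\dots+y_m\neq0\ \wedge\ \bigwedge_{i=1}^m I_i(\bar x,y_i).
\end{equation}
Indeed, if the clause holds, take $y_i=1$ for the true literals and $y_i=0$ for the false ones. Conversely, if the sum is non-zero, then some $y_i$ is non-zero, and the corresponding literal is true.
\end{proof}

\subsection{The Linear Classification}

\begin{theorem}[\cite{BJO}]\label{thm:linear}
Every first-order expansion $\Gamma$ of $(\Q;+)$ has at least one of the following properties.
\begin{enumerate}
\item All relations of $\Gamma$ are Horn over $(\Q;+)$.
\item $\Gamma$ is $0$-valid.
\item All relations that are first-order definable in $(\Q;+)$ are pp-definable in $\Gamma$.
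\end{enumerate}
\end{theorem}

\begin{proof}
If (1) and (2) fail, then Lemmas~\ref{lem:neq}, \ref{lem:X} and~\ref{lem:clause}, applied in this order, give (3).
\end{proof}

\begin{corollary}[\cite{BJO}]\label{cor:linear}
Let $\Gamma$ be a first-order expansion of $(\Q;+)$ with finitely many relations. Then $\CSP(\Gamma)$ is in {\rm P} if {\rm(1)} or {\rm(2)} holds, and is {\rm NP}-hard otherwise.
\end{corollary}

\begin{proof}
Case (1) is Proposition~\ref{prop:horn}. In case (2), an instance is satisfiable exactly when it uses no empty relation. In case (3) we reduce from 3-SAT. Take a variable $x_v$ for each Boolean variable $v$, and one further variable $o$. Translate the literal $v$ as $x_v=o$ and the literal $\neg v$ as $x_v\neq o$. This preserves satisfiability and unsatisfiability. Each clause becomes a constraint in one of eight fixed $4$-ary relations definable from equality, and we replace it by a pp-definition in $\Gamma$.
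\end{proof}

\section{The Affine Case}\label{sec:affine}

Now let $\Gamma$ be a first-order expansion of $(\Q;f)$, and let $\Gamma^+$ be $\Gamma$ together with addition. Since $f$ is definable from $+$, the structure $\Gamma^+$ is a first-order expansion of $(\Q;+)$. Translations are automorphisms of $(\Q;f)$, so they preserve every relation definable in $(\Q;f)$, and in particular the relations of $\Gamma$.

\subsection{Moving the Origin}

Let $\varphi(x_1,\dots,x_n)$ be a formula in the relation symbols of $\Gamma$ and the operation $+$, in which $x_1$ is never quantified. Let $\varphi^*$ result from $\varphi$ by rewriting every sum $u+v$, including nested ones, as $f(u,x_1,v)$. If $\varphi$ is a quantifier-free Horn formula over $(\Q;+)$, then $\varphi^*$ is one over $(\Q;f)$. If $\varphi$ is a pp-formula over $\Gamma^+$, then $\varphi^*$ is one over $\Gamma$, because an atom $u+v=w$ becomes $f(u,x_1,v)=w$.

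\begin{lemma}\label{lem:origin}
If $\varphi$ defines a translation-invariant relation $R$, then $\varphi^*$ also defines $R$.
\end{lemma}

\begin{proof}
Fix $a\in\Q^n$ and put $u\oplus v=f(u,a_1,v)$. Then $\varphi^*(a)$ says that $\varphi(a)$ holds in $(\Gamma,\oplus)$. The translation $\tau(z)=z-a_1$ is an automorphism of $\Gamma$ and satisfies $\tau(u\oplus v)=\tau(u)+\tau(v)$. It is therefore an isomorphism from $(\Gamma,\oplus)$ to $(\Gamma,+)$, and
\[
\varphi^*(a)\iff\varphi(\tau(a))\iff\tau(a)\in R\iff a\in R.\qedhere
\]
\end{proof}

\subsection{The Affine Classification}

\begin{theorem}[\cite{BJO}]\label{thm:affine}
Every first-order expansion $\Gamma$ of $(\Q;f)$ has at least one of the following properties.
\begin{enumerate}
\item All relations of $\Gamma$ are Horn over $(\Q;f)$.
\item $\Gamma$ is $0$-valid.
\item All relations that are first-order definable in $(\Q;f)$ are pp-definable in $\Gamma$.
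\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:linear} to $\Gamma^+$. In its first case, each relation of $\Gamma$ has a Horn definition $\varphi$ over $(\Q;+)$, and by Lemma~\ref{lem:origin} $\varphi^*$ is a Horn definition over $(\Q;f)$. In its second case, $\Gamma$ is $0$-valid. In its third case, each relation definable in $(\Q;f)$ has a pp-definition $\varphi$ in $\Gamma^+$, and by Lemma~\ref{lem:origin} $\varphi^*$ is a pp-definition in $\Gamma$.
\end{proof}

\begin{corollary}[\cite{BJO}]
Let $\Gamma$ be a first-order expansion of $(\Q;f)$ with finitely many relations. Then $\CSP(\Gamma)$ is in {\rm P} if {\rm(1)} or {\rm(2)} of Theorem~\ref{thm:affine} holds, and is {\rm NP}-hard otherwise.
\end{corollary}

\begin{proof}
The proof of Corollary~\ref{cor:linear} applies: relations that are Horn over $(\Q;f)$ are Horn over $(\Q;+)$, and the reduction from 3-SAT uses only relations definable from equality.
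\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We have reproved both definability theorems of~\cite{BJO} and both complexity dichotomies in full. Two side results of that paper are not needed for them and are not reproved here: the near-quartic bound on the running time of the Horn algorithm, and Lemma~5.3, which applies to arbitrary infinite structures with only trivial pp-definable binary relations.

Formulas~\eqref{eq:neq}--\eqref{eq:clause} involve no division; we divided only to eliminate quantifiers. With integer linear forms, Lemmas~\ref{lem:neq}--\ref{lem:clause} therefore hold over $(\Z;+)$ for quantifier-free definable relations, with the same proofs. Thus an expansion of $(\Z;+)$ by such relations is Horn, or is $0$-valid, or pp-defines all such relations. This is a definability counterpart of the complexity dichotomy stated in~\cite[Corollary~6.1]{BJO}. Arbitrary first-order expansions of $(\Z;+)$ involve congruences, which need not be invariant under scaling; their complexity is classified in~\cite{BMMM}.

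\end{document}
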